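\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\rvol}{{\rm Vol}_{\mathbb R}}
\newcommand{\kvol}{{\rm Vol}_{\rm K}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\begin{document}
\title{The classical isoperimetric inequality for complete minimal submanifolds in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a $k$-dimensional complete proper minimal submanifold of hyperbolic space which is regular at infinity, and let $\kvol(\Sigma)$ be its Euclidean volume in the Klein model. We prove that $k^k\omega_k\kvol(\Sigma)^{k-1}\le\rvol(\partial_\infty\Sigma)^k$ in every dimension and codimension, with equality exactly when $\Sigma$ is totally geodesic. No assumption is made on the size, position or topology of $\Sigma$. This is a case of a sharp inequality for complete submanifolds of Cartan--Hadamard manifolds of curvature at most $-1$. Another case is the classical isoperimetric inequality for the vertical projection of a complete minimal submanifold in the upper half-space over any Cartan--Hadamard manifold. The main tool is a sharp Poincar\'e--Sobolev inequality at the bottom of the hyperbolic spectrum.
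\end{abstract}

\section{Introduction}

A bounded smooth domain $\Sigma\subset\R^k$ satisfies the classical isoperimetric inequality
\begin{equation}\label{classical}
k^k\omega_k\vol(\Sigma)^{k-1}\le\vol(\partial\Sigma)^k,
\end{equation}
where $\omega_k$ denotes the volume of the unit ball, and balls are the only equality cases. The extension of \eqref{classical} to minimal submanifolds began in 1921 with Carleman's theorem on minimal disks \cite{Carleman}. Almgren \cite{Almgren} proved it for area-minimizing submanifolds of $\R^n$. Brendle \cite{Brendle} proved it for all compact minimal submanifolds of codimension at most two, and Han and Xu \cite{HX} recently reached codimension four. In 2026 the inequality was also established for domains in Cartan--Hadamard manifolds and for minimal fillings in CAT(0) spaces \cite{OAI1,OAI2}; see also \cite{ADNR,CGW}.

In hyperbolic space $\HH^n$, Choe and Gulliver \cite{CG1} obtained a sharp inequality for minimal surfaces with two boundary components. In higher dimensions there is the linear inequality $(k-1)\vol(\Sigma)\le\vol(\partial\Sigma)$ of \cite{Yau,CG2}. A complete minimal submanifold of $\HH^n$ has infinite volume, and Min and Seo \cite{MS} proposed to measure it and its ideal boundary $\partial_\infty\Sigma\subset\Sp^{n-1}$ with the Euclidean metric of the Poincar\'e ball. They proved \eqref{classical} for these Euclidean volumes under the hypothesis
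\begin{equation}\label{hyp}
\rvol(\partial_\infty\Sigma)\ge\rvol(\Sp^{k-1}).
\end{equation}
They also showed that \eqref{hyp} cannot be dropped, since every totally geodesic submanifold missing the origin violates \eqref{classical}. Related inequalities for weighted and renormalized volumes were found by Nguyen \cite{Nguyen} and Bernstein \cite{Bernstein}.

In this paper we show that \eqref{classical} holds for complete minimal submanifolds without \eqref{hyp} once the Poincar\'e ball is replaced by the Klein ball. The two models have the same sphere at infinity, so $\rvol(\partial_\infty\Sigma)$ does not change. We write $\kvol(\Sigma)$ for the Euclidean volume of $\Sigma$ in the Klein ball. We call $\Sigma$ \emph{regular at infinity} if, in the Poincar\'e ball, it extends to a compact $C^1$ immersed submanifold with boundary meeting $\Sp^{n-1}$ orthogonally along $\partial_\infty\Sigma$. For existence and boundary regularity see \cite{Anderson,Lin}. Throughout, $k\ge2$, and submanifolds are smooth, immersed and counted with multiplicity.

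\begin{theorem*}
Let $\Sigma$ be a $k$-dimensional complete proper minimal submanifold of $\HH^n$ which is regular at infinity. Then
\[
k^k\omega_k\kvol(\Sigma)^{k-1}\le\rvol(\partial_\infty\Sigma)^k .
\]
Equality holds if and only if $\Sigma$ is a totally geodesic $\HH^k$.
\end{theorem*}

Neither constant curvature nor regularity at infinity is needed for the underlying estimate. In Section 2 we prove the following inequality, in a form which also allows mean curvature.

\begin{theorem*}
Let $\Sigma$ be a $k$-dimensional minimal submanifold of a Cartan--Hadamard manifold with sectional curvature at most $-1$. Then every $u\in C_c^\infty(\Sigma)$ satisfies
\[
\int_\Sigma\Big(|\nabla u|^2-\frac{(k-1)^2}{4}u^2\Big)\ge\frac{k^2-1}{4}\,\omega_k^{\frac2{k+1}}\Big(\int_\Sigma|u|^{\frac{2(k+1)}{k-1}}\Big)^{\frac{k-1}{k+1}} .
\]
Both constants are optimal on $\HH^k$.
\end{theorem*}

\noindent For $\Sigma=\HH^k$, inequalities of this type are due to Beckner \cite{Beckner} and Mancini and Sandeep \cite{ManS}. We prove the inequality on $\Sigma\times\Sp^1$, where the exponent is critical. The argument is the second variation method of Frank and Lieb \cite{FL}, with the balancing of Hersch and of Li and Yau \cite{LY}. That method was used for the sharp $L^2$ Michael--Simon inequality by Case and Mengesha \cite{CM} in Euclidean space (see also \cite{XZ}), and in \cite{OAI1,ADNR} in nonpositive curvature. We take the use of a radial comparison map from the latter papers. When the ambient space is $\HH^n$, the inequality also follows from \cite{CM}, because $\HH^n\times\Sp^1$ is conformal to an open subset of $\Sp^{n+1}$.

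In Section 3 we pass from this $L^2$ inequality to an isoperimetric inequality (Theorem \ref{main}), and we determine the equality case. We use a test function which just fails to be square integrable. The energy needed to cut it off at infinity is a fixed multiple of the volume of the ideal boundary.

In Section 4 we deduce the first theorem, its analogue in variable curvature, and the following scale-invariant statement.

\begin{theorem*}
Let $(M,g_M)$ be a Cartan--Hadamard manifold, and give $M\times(0,\infty)$ the metric $t^{-2}(g_M+dt^2)$. Let $\Sigma$ be a $k$-dimensional minimal submanifold which extends to a compact $C^1$ submanifold of $M\times[0,\infty)$ meeting $M\times\{0\}$ orthogonally along its boundary $\Gamma$. Then the vertical projection $\pi:\Sigma\to M$ satisfies
\[
k^k\omega_k\vol(\pi(\Sigma))^{k-1}\le\vol(\Gamma)^k .
\]
\end{theorem*}

\noindent The theorems of \cite{Almgren,OAI2} bound the volume of a smallest filling of $\Gamma$. Here the same sharp bound holds for the projection of every such minimal submanifold, whether or not it is minimizing or stable.

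Our isoperimetric inequalities concern complete submanifolds. We do not prove the sharp inequality between the hyperbolic volumes of a compact minimal submanifold and of its boundary.

\section{Poincar\'e--Sobolev inequality}

In this section and the next, $X$ is an $n$-dimensional Cartan--Hadamard manifold with sectional curvature at most $-1$. Let $\Sigma$ be a $k$-dimensional submanifold of $X$ without boundary and without compact components. The last condition is automatic when $\Sigma$ is minimal. Let $H$ be the trace of the second fundamental form, and let $\nabla^\perp$ denote the part of an ambient gradient normal to $\Sigma$. Put
\[
s=\frac{k-1}2,\qquad q=\frac{2(k+1)}{k-1},\qquad h=-s^2+\frac{s}{4(s+1)}|H|^2 .
\]
On the product $N=\Sigma\times\Sp^1$, where $\Sp^1\subset\R^2$ is the unit circle, we consider
\[
E(u)=\int_N\big(|\nabla u|^2+hu^2\big).
\]
Since $\vol(\Sp^{k+1})=2\pi\omega_k$, the best constant in the Sobolev inequality $\int|\nabla u|^2\ge Y\|u\|_q^2$ on $\R^{k+1}$ is
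\[
Y=s(s+1)(2\pi\omega_k)^{2/(k+1)} .
\]

For $y\in X$ let $\rho(x)=\dist(x,y)$ and $\xi(x)=\frac{\sinh\rho}{\rho}\exp_y^{-1}(x)\in T_yX$. We recall two standard consequences of the Hessian and Rauch comparison theorems.

\begin{lem}\label{comparison}
The ambient Hessian of $\cosh\rho$ is at least $\cosh\rho$ times the metric. In particular
\[
\triangle_\Sigma\cosh\rho\ge k\cosh\rho+\langle H,\nabla^\perp\cosh\rho\rangle .
\]
The map $x\mapsto(\cosh\rho,\xi)$, from $X$ to the hyperboloid model of $\HH^n$ in $\R\times T_yX$, is smooth and $1$-Lipschitz.
\end{lem}

For $y\in X$ and $\eta\in\R^2$ with $|\eta|<1$, define positive functions of $(x,z)\in N$ by
\[
w_0=\cosh\rho(x)-\langle\eta,z\rangle,\qquad w=\frac{w_0}{\sqrt{1-|\eta|^2}} .
\]

\begin{lem}\label{hardy}
For every $u\in C_c^\infty(N)$,
\begin{equation}\label{ground}
E(u)=s(s+1)\int_N\frac{u^2}{w^2}+\int_NRu^2+\int_Nw^{-2s}|\nabla(w^su)|^2,
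\end{equation}
where
\[
R=s\,\frac{\triangle_\Sigma\cosh\rho-k\cosh\rho}{w_0}+s(s+1)\frac{|\nabla^\perp\cosh\rho|^2}{w_0^2}+\frac{s|H|^2}{4(s+1)}\ \ge0 .
\]
\end{lem}

\begin{proof}
Write $V=\cosh\rho$ and $C=\langle\eta,z\rangle$, so that $w_0=V-C$. On $N$ we have
\[
\triangle w_0=\triangle_\Sigma V+C,\qquad
|\nabla w_0|^2=w_0(V+C)-(1-|\eta|^2)-|\nabla^\perp V|^2 .
\]
Because $k=2s+1$,
\[
s(kV+C)-s(s+1)(V+C)=s^2w_0 .
\]
Hence $b=w^{-s}$ satisfies
\[
\frac{-\triangle b+hb}{b}=s\frac{\triangle w_0}{w_0}-s(s+1)\frac{|\nabla w_0|^2}{w_0^2}+h=\frac{s(s+1)}{w^2}+R .
\]
Integration by parts gives $E(u)=\int u^2(-\triangle b+hb)/b+\int b^2|\nabla(u/b)|^2$, which is \eqref{ground}. Finally, Lemma \ref{comparison} gives
\[
R\ge s(s+1)\Big|\frac{\nabla^\perp V}{w_0}+\frac{H}{2(s+1)}\Big|^2\ge0 . \qedhere
\]
\end{proof}

The next lemma chooses $y$ and $\eta$.

\begin{lem}\label{balance}
Let $\mu$ be a probability measure on $N$ whose marginal on $\Sp^1$ has bounded density. Then there are $y\in X$, $|\eta|<1$ and a smooth map $\Phi:N\to\Sp^{n+1}\subset\R^{n+2}$ such that
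\[
\int_N\Phi\,d\mu=0\qquad\text{and}\qquad|\nabla\Phi|^2\le\frac{k+1}{w^2}.
\]
\end{lem}

\begin{proof}
Fix $o\in X$, let $\rho_o$ be the distance from $o$, and set
\[
\Psi(y,\eta)=\int_N\log\frac{w}{\cosh\rho_o}\,d\mu .
\]
The integrand and its first derivatives in $(y,\eta)$ are bounded on $N$, locally uniformly in $(y,\eta)$. Thus $\Psi$ is $C^1$.

We claim that $\Psi$ has a minimum. First,
\[
w_0\ge\cosh\rho\cdot\min\{1,1-\langle\eta,z\rangle\}.
\]
The $\mu$-integral of the logarithm of the last factor is bounded below independently of $\eta$, by the hypothesis on $\mu$ and the integrability of $\log(1-\cos\theta)$. Next choose $r_0$ with $\mu\{\rho_o\le r_0\}\ge3/4$, and put $d=\dist(o,y)$. The function $\log(\cosh\rho/\cosh\rho_o)$ is at least $d-2r_0-\log2$ on $\{\rho_o\le r_0\}$, and at least $-d$ everywhere. Therefore
\[
\Psi(y,\eta)\ge\tfrac12\dist(o,y)-\tfrac12\log(1-|\eta|^2)-\text{const},
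\]
and the claim follows.

Let $(y,\eta)$ be a minimum point, and rotate $\R^2$ so that $\eta=(a,0)$. The gradient of $\cosh\dist(x,\cdot)$ at $y$ is $-\xi(x)$. Hence the first order conditions are
\[
\int\frac{\xi}{w_0}\,d\mu=0,\qquad\int\frac{z_2}{w_0}\,d\mu=0,\qquad\int\frac{z_1}{w_0}\,d\mu=\frac a{1-a^2}.
\]
Since $\cosh\rho=w_0+az_1$, the last one gives $\int w_0^{-1}\cosh\rho\,d\mu=1/(1-a^2)$. It follows that
\[
\Phi=\frac1w\Big(\xi,\ z_2,\ \frac{z_1-a\cosh\rho}{\sqrt{1-a^2}}\Big)
\]
has mean zero.

The vector $Z=(\cosh\rho,\xi,z_2,z_1)$ is null in Minkowski space $\R^{1,n+2}$. By Lemma \ref{comparison}, the metric it induces on $N$ is at most the product metric. The vector $(w,w\Phi)$ is the image of $Z$ under a Lorentz boost. So it is also null, which means $|\Phi|=1$, and it induces the same metric, which equals $w^2|d\Phi|^2$. Thus $\Phi$ stretches each tangent vector by at most $1/w$. As $\dim N=k+1$, the gradient bound follows.
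\end{proof}

\begin{thm}\label{sobolev}
Every $u\in C_c^\infty(N)$ satisfies $E(u)\ge Y\|u\|_{L^q(N)}^2$.
\end{thm}

\begin{proof}
Let $D=D_0\times\Sp^1$, where $D_0$ is a smooth relatively compact open subset of $\Sigma$. Let $Y_D$ be the infimum of $E(u)/\|u\|_q^2$ over $H_0^1(D)\setminus\{0\}$. Identity \eqref{ground} extends to $H_0^1(D)$. Every component of $D$ has nonempty boundary, so the last term of \eqref{ground} controls $\|u\|_q^2$. In particular $Y_D>0$.

Suppose that $Y_D<Y$. We use the standard compactness theorem for the critical exponent \cite{Aubin,BN}: if such an infimum is smaller than the Euclidean constant, then it is attained by a nonnegative function $u$. This function is bounded \cite{Trudinger}. Normalize $\|u\|_q=1$, so that
\begin{equation}\label{EL}
-\triangle u+hu=Y_Du^{q-1}.
\end{equation}
Let $\varphi$ be a smooth function on $\overline D$ with $\int u^q\varphi=0$. From \eqref{EL} we get, for small $t$,
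\begin{align*}
E\big(u(1+t\varphi)\big)&=Y_D+t^2Y_D\int u^q\varphi^2+t^2\int u^2|\nabla\varphi|^2,\\
\|u(1+t\varphi)\|_q^2&=1+(q-1)t^2\int u^q\varphi^2+o(t^2).
\end{align*}
Since $u$ is a minimizer and $q-2=2/s$,
\begin{equation}\label{second}
\frac2s\,Y_D\int u^q\varphi^2\le\int u^2|\nabla\varphi|^2 .
\end{equation}

Apply Lemma \ref{balance} to the measure $u^q\,dV_N$, and add \eqref{second} over the components of $\Phi$. Using $k+1=2(s+1)$, we find
\[
E(u)=Y_D\le s(s+1)\int\frac{u^2}{w^2}.
\]
By \eqref{ground}, the function $w^su\in H_0^1(D)$ has zero gradient. Hence $u=0$, a contradiction. So $Y_D\ge Y$ for every $D$.
\end{proof}

Restricting to functions which do not depend on $z$, the powers of $2\pi$ cancel and we obtain the following.

\begin{cor}\label{PS}
Every $u\in C_c^\infty(\Sigma)$ satisfies
\[
\int_\Sigma\big(|\nabla u|^2+hu^2\big)\ge s(s+1)\,\omega_k^{2/(k+1)}\,\|u\|_{L^q(\Sigma)}^2 .
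\]
\end{cor}

For $H=0$ this is the second theorem of the introduction. Its optimality is shown in Remark \ref{sharp}.

\section{Isoperimetric inequality}

We now attach two volumes to $\Sigma$ and a function on it. Let $g$ be the induced metric of $\Sigma$.

\begin{df}
A smooth function $v>0$ on $\Sigma$ is \emph{admissible} if its sublevel sets are compact and $|\nabla v|\le v$. For such $v$ we put
\[
\vol_v(\Sigma)=\int_\Sigma\frac{\sqrt{v^2-|\nabla v|^2}}{v^{k+1}},\qquad
\vol_v(\partial_\infty\Sigma)=(k-1)\limsup_{\tau\to\infty}\frac{\vol\{v\le\tau\}}{\tau^{k-1}} .
\]
\end{df}

Thus $\vol_v(\Sigma)$ is the volume of the nonnegative quadratic form
\begin{equation}\label{gv}
g_v=\frac1{v^2}\Big(g-\frac{dv\otimes dv}{v^2}\Big).
\end{equation}
If $\Sigma$ carries an admissible function, then $\Sigma$ is complete, since $\log v$ is proper and $1$-Lipschitz.

The model case is $\Sigma=\HH^k$ and $v=c\cosh\rho$ with $c>0$. The form $g_v$ is then the flat metric of a ball of radius $1/c$ (see \eqref{klein} below), and
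\begin{equation}\label{model}
\vol_v(\Sigma)=\omega_kc^{-k},\qquad\vol_v(\partial_\infty\Sigma)=k\omega_kc^{1-k}.
\end{equation}

\begin{thm}\label{main}
Let $v$ be an admissible function on $\Sigma$. Then
\begin{equation}\label{mainineq}
k\,\omega_k^{1/k}\,\vol_v(\Sigma)^{\frac{k-1}k}\le\vol_v(\partial_\infty\Sigma)+\frac1{2(k+1)}\int_\Sigma\frac{|H|^2}{v^{k-1}} .
\end{equation}
If $\Sigma$ is minimal and $\vol_v(\partial_\infty\Sigma)<\infty$, then equality holds if and only if $\Sigma$ is a totally geodesic submanifold isometric to $\HH^k$ and $v=c\cosh\dist(\cdot,y)$ for some $y\in\Sigma$ and $c>0$.
\end{thm}

\begin{proof}
Put $f=\log v$ and $P=\vol_v(\partial_\infty\Sigma)$, and let
\[
A=\int_\Sigma v^{-k-1},\qquad I=\int_\Sigma v^{1-k}\big(1-|\nabla f|^2\big),\qquad W=\int_\Sigma v^{1-k}|H|^2 .
\]
We may assume that $P$ and $W$ are finite.

\medskip
\noindent\emph{Step 1: the cut-off.} Let $\mathcal V(t)=\vol\{f\le t\}$, so that $\limsup_{t\to\infty}e^{-2st}\mathcal V(t)=P/(2s)$. For a smooth function $\beta\ge0$ supported in $[T,2T]$,
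\begin{equation}\label{layer}
\begin{split}
\int_\Sigma e^{-2sf}\beta(f)&=\int_\R(2s\beta-\beta')\,e^{-2st}\mathcal V(t)\,dt\\
&\le\Big(\frac P{2s}+o(1)\Big)\int_\R\big(2s\beta+|\beta'|\big)\,dt ,
\end{split}
\end{equation}
where $o(1)\to0$ as $T\to\infty$, uniformly in $\beta$.

Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Let $\chi_T(t)=\zeta(t/T)$ and
\[
u=v^{-s},\qquad u_T=u\,\chi_T(f)\in C_c^\infty(\Sigma).
\]
With $\beta_T=(\chi_T')^2-2s\chi_T\chi_T'\ge0$ we have
\[
|\nabla u_T|^2-s^2u_T^2=e^{-2sf}\Big(\beta_T(f)|\nabla f|^2-s^2\chi_T(f)^2\big(1-|\nabla f|^2\big)\Big).
\]
Moreover $\int\beta_T=s+O(1/T)$ and $\int|\beta_T'|=O(1/T)$. By \eqref{layer}, the bound $|\nabla f|\le1$ and monotone convergence,
\begin{equation}\label{energy}
\limsup_{T\to\infty}\int_\Sigma\big(|\nabla u_T|^2+hu_T^2\big)\le sP-s^2I+\frac{s}{4(s+1)}W .
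\end{equation}
Taking $\beta=(\chi_T')^2$ in \eqref{layer}, we also get
\begin{equation}\label{cutoff}
\int_\Sigma u^2|\nabla(\chi_T(f))|^2\longrightarrow0 .
\end{equation}

\medskip
\noindent\emph{Step 2: the inequality.} Since $sq=k+1$, we have $\int_\Sigma u_T^q\to A$. Combine Corollary \ref{PS} with \eqref{energy} and divide by $s/2$. This shows that $A$ and $I$ are finite and that
\begin{equation}\label{key}
(k+1)\,\omega_k^{\frac2{k+1}}A^{\frac{k-1}{k+1}}+(k-1)I\le2P+\frac W{k+1}.
\end{equation}
By the arithmetic-geometric mean inequality with weights $\frac{k+1}{2k}$ and $\frac{k-1}{2k}$, the left side is at least
\[
2k\,\omega_k^{1/k}(AI)^{\frac{k-1}{2k}} .
\]
The Cauchy--Schwarz inequality gives
\[
\vol_v(\Sigma)=\int_\Sigma v^{-k}\sqrt{1-|\nabla f|^2}\le\sqrt{AI}.
\]
This proves \eqref{mainineq}.

\medskip
\noindent\emph{Step 3: equality.} The stated examples give equality by \eqref{model}. Conversely, let $\Sigma$ be minimal and suppose that equality holds. Then \eqref{key} is an equality. Regard $u$ and $u_T$ as functions on $N$. Multiplying $v$ by a constant, we may assume $\|u\|_{L^q(N)}=1$. By \eqref{energy} and Theorem \ref{sobolev},
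\[
E(u_T)\longrightarrow Y .
\]

Let $\psi\in C_c^\infty(N)$. For large $T$ we have $u_T=u$ near the support of $\psi$. Apply Theorem \ref{sobolev} to $u_T+t\psi$, let $T\to\infty$, and differentiate at $t=0$. The result is
\begin{equation}\label{EL2}
-\triangle u-s^2u=Yu^{q-1}.
\end{equation}

Choose $y$, $\eta$ and $\Phi$ by Lemma \ref{balance} for the measure $u^q\,dV_N$. Apply \eqref{ground} to $u_T$. Fatou's lemma gives
\begin{equation}\label{fatou}
Y\ge s(s+1)\int_N\frac{u^2}{w^2}+\int_NRu^2+\int_Nw^{-2s}|\nabla(w^su)|^2 .
\end{equation}
In particular $\int_Nu^2|\nabla\Phi|^2<\infty$. Let $\varphi$ be a component of $\Phi$. By \eqref{EL2} and \eqref{cutoff},
\begin{align*}
E\big(u_T(1+t\varphi)\big)&=Y\int_Nu^q\chi_T(f)^2(1+t\varphi)^2+\int_Nu^2\big|\nabla\big(\chi_T(f)(1+t\varphi)\big)\big|^2\\
&\longrightarrow Y\int_Nu^q(1+t\varphi)^2+t^2\int_Nu^2|\nabla\varphi|^2 .
\end{align*}
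By Theorem \ref{sobolev}, this limit is at least $Y\|u(1+t\varphi)\|_q^2$. Expanding in $t$, we obtain \eqref{second} with $Y$ in place of $Y_D$. Summation over the components of $\Phi$ gives
\[
Y\le s(s+1)\int_N\frac{u^2}{w^2}.
\]
Comparing with \eqref{fatou}, we conclude that $R=0$ and that $w^su$ is locally constant.

Since $u$ does not depend on $z$, we have $\eta=0$. Thus $v=c_j\cosh\rho$ on each component $\Sigma_j$ of $\Sigma$, with $c_j>0$. From $R=0$ and Lemma \ref{comparison},
\[
\nabla^\perp\cosh\rho=0,\qquad\triangle_\Sigma\cosh\rho=k\cosh\rho .
\]
The first identity shows that the intrinsic Hessian of $\cosh\rho$ is the restriction of the ambient Hessian, so it is at least $(\cosh\rho)g$. By the second identity it equals $(\cosh\rho)g$.

As $v$ is proper, $\cosh\rho$ attains its minimum on $\Sigma_j$. At a minimum point its tangential and normal gradients both vanish, so that point lies over $y$. A complete connected manifold which carries a nonconstant solution of $\nabla^2\phi=\phi g$ with a critical point is isometric to hyperbolic space, and $\phi$ is a multiple of the hyperbolic cosine of the distance to that point \cite{Kanai}. Hence $\Sigma_j$ is isometric to $\HH^k$. By the Gauss equation, the scalar curvature of the minimal submanifold $\Sigma_j$ is at most $-k(k-1)$ minus the squared norm of its second fundamental form. So $\Sigma_j$ is totally geodesic.

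Finally, \eqref{model} gives
\[
\vol_v(\Sigma)=\omega_k\sum_jc_j^{-k},\qquad P\ge k\omega_k\sum_jc_j^{1-k}.
\]
The function $t\mapsto t^{(k-1)/k}$ is strictly subadditive, so equality in \eqref{mainineq} allows only one component.
\end{proof}

\begin{rem}\label{sharp}
For $\Sigma=\HH^k$ and $v=\cosh\rho$ we have $A=I=\omega_k$ and $P=k\omega_k$, so \eqref{key} is an equality. The functions $u_T$ therefore show that the constant on the right side of Corollary \ref{PS} is optimal. The coefficient $s^2=(k-1)^2/4$ is optimal because it is the bottom of the spectrum of $\HH^k$.
\end{rem}

\section{Klein volume and projected volume}

We first take $v=\cosh\rho$, where $\rho$ is the distance from a point $o\in X$. This function is admissible on every proper submanifold, and
\[
v^2-|\nabla v|^2=1+|\nabla^\perp\cosh\rho|^2 .
\]
Let $V_k(r)$ be the volume of a ball of radius $r$ in $\HH^k$. Define the density at infinity by
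\[
\Theta(\Sigma,o)=\limsup_{r\to\infty}\frac{\vol(\Sigma\cap B_r(o))}{V_k(r)} .
\]
Since $V_k(r)$ is asymptotic to $\frac{k\omega_k}{k-1}\cosh^{k-1}r$, we have $\vol_v(\partial_\infty\Sigma)=k\omega_k\Theta(\Sigma,o)$. Theorem \ref{main} now gives a statement which needs no regularity at infinity.

\begin{cor}\label{radial}
Let $\Sigma$ be a $k$-dimensional complete proper minimal submanifold of a Cartan--Hadamard manifold $X$ with sectional curvature at most $-1$. Then, for every $o\in X$,
\[
\int_\Sigma\frac{\sqrt{1+|\nabla^\perp\cosh\rho|^2}}{\cosh^{k+1}\rho}\le\omega_k\,\Theta(\Sigma,o)^{\frac k{k-1}} .
\]
\end{cor}

In hyperbolic space the left side is a Euclidean volume.

\begin{thm}\label{kleinthm}
Let $\Sigma$ be a $k$-dimensional complete proper minimal submanifold of $\HH^n$ which is regular at infinity. Then
\[
k^k\omega_k\kvol(\Sigma)^{k-1}\le\rvol(\partial_\infty\Sigma)^k ,
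\]
with equality if and only if $\Sigma$ is a totally geodesic $\HH^k$.
\end{thm}

\begin{proof}
Write points of the hyperboloid as $(v,\xi)$, with $v=\cosh\rho$ and $|\xi|^2=v^2-1$. The corresponding point of the Klein ball is $\xi/v$. From $|d\xi|^2=g+dv^2$ and $\langle\xi,d\xi\rangle=v\,dv$ we get
\begin{equation}\label{klein}
|d(\xi/v)|^2=\frac{g+dv^2}{v^2}-\frac{2\,dv^2}{v^2}+\frac{(v^2-1)\,dv^2}{v^4}=g_v .
\end{equation}
Hence $\vol_v(\Sigma)=\kvol(\Sigma)$.

Let $r$ be the Euclidean distance from the origin in the Poincar\'e ball. Then $v=(1+r^2)/(1-r^2)$, and the hyperbolic volume element of $\Sigma$ is $(2/(1-r^2))^k$ times the Euclidean one. Both $v$ and $2/(1-r^2)$ are asymptotic to $1/(1-r)$ as $r\to1$. By regularity at infinity, the Euclidean volume of $\Sigma\cap\{r=r_0\}$ tends to $\rvol(\partial_\infty\Sigma)$ as $r_0\to1$, and the Euclidean norm of the tangential gradient of $r$ tends to $1$ uniformly. The coarea formula therefore gives
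\[
\vol_v(\partial_\infty\Sigma)=\rvol(\partial_\infty\Sigma).
\]
The inequality and the necessity of the equality condition now follow from Theorem \ref{main}. Conversely, a totally geodesic $\HH^k$ is a flat round $k$-ball in the Klein model, so it gives equality.
\end{proof}

\begin{rem}
Under hypothesis \eqref{hyp}, the inequality of Theorem \ref{kleinthm} can be proved as in \cite{MS}. Indeed $\triangle_\Sigma v=kv$, so
\[
{\rm div}_\Sigma(v^{-k}\nabla v)=kv^{-k-1}(v^2-|\nabla v|^2).
\]
Since $v^2-|\nabla v|^2\ge1$, the divergence theorem gives the linear inequality $k\kvol(\Sigma)\le\rvol(\partial_\infty\Sigma)$. This implies the classical inequality only when \eqref{hyp} holds. The content of Theorem \ref{kleinthm} lies in the complementary range, where the inequality is false in the Poincar\'e ball and where all the other equality cases occur.
\end{rem}

We turn to the half-space. Let $(M,g_M)$ be a Cartan--Hadamard manifold and let $X=M\times(0,\infty)$ carry the metric $t^{-2}(g_M+dt^2)$. This is the warped product $\R\times_{e^f}M$ with $f=-\log t$. It is a Cartan--Hadamard manifold of curvature at most $-1$, and it is $\HH^n$ when $M=\R^{n-1}$. Let $\pi:X\to M$ be the vertical projection. We write $\vol(\pi(\Sigma))$ for the integral over $\Sigma$ of the Jacobian of $\pi$.

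\begin{thm}\label{shadow}
Let $\Sigma$ be a $k$-dimensional minimal submanifold of $X$ which extends to a compact $C^1$ submanifold of $M\times[0,\infty)$ meeting $M\times\{0\}$ orthogonally along its boundary $\Gamma$. Then
\[
k^k\omega_k\vol(\pi(\Sigma))^{k-1}\le\vol(\Gamma)^k .
\]
If equality holds, then $\Sigma$ is totally geodesic and $\pi^*g_M$ is the metric of a round Euclidean ball. When $M=\R^{n-1}$, equality holds if and only if $\Sigma$ is a hemisphere.
\end{thm}

\begin{proof}
The function $v=1/t$ is admissible on $\Sigma$, and
\[
g_v=t^2\Big(\frac{\pi^*g_M+dt^2}{t^2}-\frac{dt^2}{t^2}\Big)=\pi^*g_M .
\]
Hence $\vol_v(\Sigma)=\vol(\pi(\Sigma))$. As in the previous proof, the coarea formula shows that $\vol(\Sigma\cap\{t\ge1/\tau\})$ is asymptotic to $\vol(\Gamma)\tau^{k-1}/(k-1)$. Thus $\vol_v(\partial_\infty\Sigma)=\vol(\Gamma)$, and Theorem \ref{main} applies. In the half-space model of $\HH^n$, the bounded complete totally geodesic submanifolds are the hemispheres, and these project to flat round balls.
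\end{proof}

\begin{rem}
Suppose that $\dim M=k$ and that $\Gamma$ bounds a compact domain $\Omega\subset M$. The projection $\pi|_\Sigma$ has degree one modulo two over the interior of $\Omega$, so it covers that interior. Theorem \ref{shadow} then contains the Euclidean isoperimetric inequality for $\Omega$, proved for Cartan--Hadamard manifolds in \cite{OAI1}. It also bounds the extra volume coming from folds of the projection and from its part outside $\Omega$.
\end{rem}

\end{document}
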